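\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[small]{titlesec}
\usepackage{theorem,amsmath,amssymb,booktabs}
\usepackage[colorlinks,linkcolor={blue},citecolor={magenta},urlcolor={blue}]{hyperref}
\theoremstyle{change}
\allowdisplaybreaks
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{\mathfrak p}
\newcommand{\OF}{{\mathfrak o}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\St}{{\rm St}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\para}{K^{\rm para}(\p)}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\mat}[4]{{\setlength{\arraycolsep}{0.8mm}\left[
\begin{array}{cc}#1&#2\\#3&#4\end{array}\right]}}
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1ex}}
\renewcommand{\labelenumi}{\roman{enumi})}
\newenvironment{proof}{\vspace{1ex}\noindent{\it Proof.}\hspace{0.1em}}
 {\hfill\qed\vspace{2ex}}
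\newtheorem{lemma}{Lemma.}[section]
\newtheorem{theorem}[lemma]{Theorem.}
\newtheorem{proposition}[lemma]{Proposition.}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\thispagestyle{empty}
\begin{center}
 {\bf\Large Bessel models for $\GSp(4)$: Siegel test vectors by descent}

 \vspace{3ex}
 \begin{minipage}{80ex}
  \small{\sc Abstract}. We give a short proof of the theorem of Pitale and Schmidt on test vectors in the Bessel models of non-spherical representations of $\GSp_4$ over a $p$-adic field that have a vector fixed by the Siegel congruence subgroup. A descent along one Hecke operator treats all representation types and all Bessel data together, and it leads directly to the one exceptional case.
 \end{minipage}
\end{center}

\section{Introduction}
To compute with a Bessel functional on a representation of $\GSp_4(F)$, where $F$ is a $p$-adic field, one needs a vector on which the functional does not vanish. Such \emph{test vectors} were found by Sugano \cite{Su} for spherical representations and by Pitale \cite{Pi} for the Steinberg representation. Siegel modular forms of square-free level give rise to a further class, the non-spherical representations with a non-zero vector fixed by the Siegel congruence subgroup $P_1$.

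Pitale and Schmidt solved the test vector problem for this class in Theorems 8.2 and 9.3 of \cite{PS}. A Bessel model depends on a quadratic algebra $L$ and on a character $\Lambda$ of $L^\times$, say of conductor $m_0$. Their result is that a $P_1$-invariant Bessel function $B$ which is an eigenfunction of two Hecke operators $T_{1,0}$ and $T_{0,1}$ is non-zero at
$$
 h(0,m_0)=\diag(\varpi^{2m_0},\varpi^{m_0},1,\varpi^{m_0}).
$$
The single exception concerns type IIa, split $L$ and one unramified $\Lambda$, and in this case they give two other points where $B$ is non-zero. Their proof lists the double cosets that can support $B$, evaluates the Hecke operators on them, and solves the resulting linear systems, separately for the different kinds of representations and of algebras $L$. Two split cases also need zeta integrals and paramodular newform theory. The version with all details \cite{PSlong} has some eighty pages.

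In this paper we prove the same result, including the exceptional case, without these calculations. The main idea is that the equation $T_{1,0}B=\lambda B$ need not be solved. Since $\lambda\neq0$, it says that every point in the support of $B$ has a Hecke neighbor in the support, and we follow a chain of such neighbors.

After recalling the Hecke operators in Sect.\ \ref{heckesec}, we show in Sect.\ \ref{towersec} that $B(h(0,m_0))=0$ forces $B$ to vanish on the Siegel parabolic subgroup. Sect.\ \ref{descentsec} contains the descent. If $B$ vanishes on the Siegel parabolic subgroup, then a chain of neighbors in its support produces, digit by digit, a zero of the binary quadratic form defining the model. So $L$ is split, and the same argument shows that $\Lambda$ is unramified; see Proposition \ref{descentprop}. This settles all other Bessel data, whatever the type of the representation. In Sect.\ \ref{parasec} we evaluate two commuting projectors at the point found by the descent. This shows that the representation has a paramodular vector of level $\p$ and four independent Iwahori-fixed vectors, so that it is of type IIa. Two short identities for this type then give the main result, Theorem \ref{maintheorem}.

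We use no result of \cite{PS} or \cite{PSlong}. We quote the classification of lattices in $L$, standard properties of the Iwahori--Hecke algebra, one Jacquet module, and the dimensions in Table \ref{dimtable}. We do not need Whittaker models, zeta integrals, the eigenvalues of $T_{0,1}$, or any existence or uniqueness theorem for Bessel models.

Several ingredients are due to others. The reduction in Sect.\ \ref{towersec} is Proposition 6.1 of \cite{PS}. We reprove it by the lattice count familiar from toric periods on $\GL_2$; compare \cite{Su}, \cite{GP}. The device of averaging a paramodular vector over $P_1$, and the factor that detects the exceptional case, come from Sect.\ 7 of \cite{PS}, where they appear in the Whittaker model. The passage to the Jacquet module in Lemma \ref{eigenlemma} is the argument of Borel \cite{Bo} and Casselman \cite{Ca}. When $L$ is a field, Proposition \ref{descentprop} reflects the principle that only an open orbit contributes to a Bessel functional. This principle is used in \cite{PT}, and by Chan and Savin \cite{CS}, who, following \cite{BBF}, describe the Iwahori component of certain non-split Bessel spaces. Explicit Bessel integrals for parahoric vectors are computed in \cite{DPSS} and \cite{HY}, under restrictions on the representation and the Bessel data. We know of no earlier proof of the full theorem other than that of Pitale and Schmidt.

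\section{Basic facts and definitions}\label{basicsec}
Our conventions agree with those of \cite{PS}. The field $F$ is non-archimedean local of characteristic zero, with ring of integers $\OF$, maximal ideal $\p=\varpi\OF$, normalized valuation $v$, and $q=\#\OF/\p$. The residual characteristic is arbitrary. The character $\psi$ of $F$ has conductor $\OF$. In sums over $\OF/\p$ the zero class is represented by $0$.

We write $[a,b,c]$ both for the matrix $\mat{a}{b/2}{b/2}{c}$ and for the form $aX^2+bXY+cY^2$. Fix $S=[\mathbf a,\mathbf b,\mathbf c]$ with $\mathbf d=\mathbf b^2-4\mathbf a\mathbf c\neq0$, and put
$$
 \xi=\mat{\mathbf b/2}{\mathbf c}{-\mathbf a}{-\mathbf b/2},\qquad L=F+F\xi,\qquad T(F)=L^\times\subset\GL_2(F).
$$
If $\mathbf d$ is not a square, then $L$ is a field. Otherwise we are in the \emph{split case}, and $x+y\xi\mapsto(x+y\frac{\sqrt{\mathbf d}}2,x-y\frac{\sqrt{\mathbf d}}2)$ identifies $L$ with $F\oplus F$. Let $\OF_L$ be the maximal order of $L$. Throughout we impose the standard assumptions
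\begin{equation}\label{standardeq}
 \mathbf a,\mathbf b\in\OF,\qquad\mathbf c\in\OF^\times,\qquad\mathbf d\text{ generates the discriminant of }L/F.
\end{equation}
In the split case the last condition means $\mathbf d\in\OF^\times$.

\subsubsection*{Groups}
Let $G=\GSp_4(F)$ be the similitude group of $J=\mat{}{1_2}{-1_2}{}$, and let $K=\GSp_4(\OF)$. The Siegel parabolic subgroup is $P=MU$, where $M$ and $U$ consist of the elements
$$
 \mm(A,u)=\mat{A}{}{}{u\,{}^t\!A^{-1}}\qquad\text{and}\qquad n(x,y,z)=\begin{bmatrix}1&&x&y\\&1&y&z\\&&1\\&&&1\end{bmatrix},
$$
respectively. Put $P(\OF)=P\cap K$ and $M(\OF)=M\cap K$. We embed $\GL_2(F)$, and with it $T(F)$, into $M$ by $A\mapsto\mm(A,\det A)$. We need the elements
$$
 h(l,m)=\diag(\varpi^{l+2m},\varpi^{l+m},1,\varpi^m),\qquad h=h(1,0),\qquad t=\diag(1,\varpi,\varpi,1),
$$
$$
 \hat y=\mm(\mat{1}{}{y}{1},1),\quad s_1=\mm(\mat{}{1}{1}{},1),\quad
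 s_2=\begin{bmatrix}&&1\\&1\\-1\\&&&1\end{bmatrix},\quad
 \eta=\begin{bmatrix}&&&-1\\&&1\\&\varpi\\-\varpi\end{bmatrix},
$$
and $s_0=\eta s_2\eta^{-1}=\diag(1,\varpi^{-1},1,\varpi)s_1s_2s_1$. Matrix multiplication gives
\begin{gather}
 \label{id1eq}s_2n(0,y,z)=\hat y\,n(0,0,z)s_2,\qquad s_2\hat y=n(0,-y,0)s_2,\qquad t\hat y=\widehat{\varpi y}\,t,\\
 \label{id2eq}s_2^{\pm1}h=ts_2^{\pm1},\qquad h\eta^{-1}=s_2s_1s_2\,\diag(1,-1,1,-1),\qquad\eta^2=\varpi.
\end{gather}
The \emph{Siegel congruence subgroup} $P_1$ consists of the elements of $K$ whose lower left $2\times2$ block is zero modulo $\p$. The \emph{Iwahori subgroup} $I$ consists of the elements of $P_1$ with $(1,2)$-entry in $\p$. One has $P_1=I\sqcup Is_1I$. Likewise $P_0=I\sqcup Is_0I$ and $P_2=I\sqcup Is_2I$ are groups, and together they generate the \emph{paramodular group} $\para$. The group $P_0$ contains $n(0,0,z)$ for $z\in\p^{-1}$. The Atkin--Lehner element $\eta$ normalizes $I$, $P_1$ and $\para$.

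\subsubsection*{Bessel models}
Let $\theta(n(x,y,z))=\psi(\mathbf ax+\mathbf by+\mathbf cz)$, let $\Lambda$ be a character of $T(F)$, and let $m_0$ be the least $m\geq0$ such that $\Lambda$ is trivial on $(1+\p^m\OF_L)\cap\OF_L^\times$. Let $\mathcal S(\Lambda,\theta)$ be the space of locally constant functions $B:G\to\C$ with
$$
 B(\tau ng)=\Lambda(\tau)\theta(n)B(g)\qquad\text{for }\tau\in T(F),\ n\in U,\ g\in G,
$$
and let $\mathcal S(\Lambda,\theta,P_1)$ be the subspace of right $P_1$-invariant functions. A \emph{$(\Lambda,\theta)$-Bessel model} of an irreducible, admissible representation is a realization of it on a subspace of $\mathcal S(\Lambda,\theta)$, with $G$ acting by right translation.

To $p\in\mm(A,u)U$ we attach the form $S_p=u^{-1}\,{}^t\!ASA$. Conjugating $n(x,y,z)$ by $p$, we find for all $B\in\mathcal S(\Lambda,\theta)$ and $g\in G$ that
\begin{equation}\label{Speq}
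 B(p\,n(x,y,z)g)=\psi(ax+by+cz)B(pg),\qquad\text{where }S_p=[a,b,c].
\end{equation}

\subsubsection*{The Iwahori-spherical representations}
Let $(\pi,V)$ be an irreducible, admissible representation of $G$. We use three standard facts about the Hecke algebra of $(G,I)$; see \cite{IM}, \cite{Bo}. It is generated by the characteristic functions of $Is_0I$, $Is_1I$, $Is_2I$ and $\eta^{\pm1}I$. The characteristic function of each double coset is invertible. The module $V^I$ is simple or zero.

The representations with $V^K=0$ and $V^{P_1}\neq0$ are exactly those of the types in Table \ref{dimtable}, with unramified inducing characters. This list and the dimensions are taken from Table A.15 of \cite{RS}.

\begin{table}[!htb]
\caption{Fixed vectors in the non-spherical representations with $V^{P_1}\neq0$.}\label{dimtable}
$$
 \begin{array}{lcccccccc}
  \toprule
  \text{type}&{\rm IIa}&{\rm IIIa}&{\rm IVb}&{\rm IVc}&{\rm Vb}&{\rm Vc}&{\rm VIa}&{\rm VIb}\\
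  \midrule
  \dim V^{P_1}&1&2&2&1&1&1&1&1\\
  \dim V^{\para}&1&0&0&1&1&1&0&0\\
  \dim V^I&4&4&3&3&2&2&3&1\\
  \bottomrule
 \end{array}
$$
\end{table}

\section{The Hecke operators}\label{heckesec}
Let $T_{1,0}$ and $T_{0,1}$ be the operators on $P_1$-invariant vectors given by the double cosets $P_1h(1,0)P_1$ and $P_1h(0,1)P_1$. By the Iwahori factorization of $P_1$,
\begin{align}
 \label{T10eq}T_{1,0}f&=\sum_{x,y,z\in\OF/\p}\pi(n(x,y,z)h)f,\\
 \label{T01eq}T_{0,1}f&=\sum_{k\in\GL_2(\OF)/\Gamma^0(\p)}\;\sum_{x\in\OF/\p^2}\;\sum_{y\in\OF/\p}\pi(k\,n(x,y,0)h(0,1))f.
\end{align}
Here $\Gamma^0(\p)$ is the group of matrices in $\GL_2(\OF)$ with upper right entry in $\p$.

\begin{lemma}\label{eigenlemma}
 Let $(\pi,V)$ be one of the representations in Table \ref{dimtable}. Then $T_{1,0}$ is invertible on $V^{P_1}$, and $V^{P_1}$ has a basis of common eigenvectors of $T_{1,0}$ and $T_{0,1}$.
\end{lemma}
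\begin{proof}
The elements $n(x,y,z)h$ in (\ref{T10eq}) also represent $IhI/I$. So $T_{1,0}$ is the restriction of an invertible operator on $V^I$, which gives the first assertion. The second needs proof only for types IIIa and IVb.

For $f\in V^{P_1}$ we have $T_{1,0}^jf=\pi(h^j)\sum_{x,y,z\in\p^{-j}/\OF}\pi(n(x,y,z))f$. If $f$ maps to zero in the Jacquet module $V_U$, this vanishes for large $j$, and so $f=0$. Thus $V^{P_1}$ embeds into $(V_U)^{M(\OF)}$. Under this embedding $T_{1,0}$ becomes $q^3h$ and $T_{0,1}$ becomes $q^3\sum_kk\,h(0,1)$. As $h$ is central in $M$, the two operators commute.

Let $\nu$ be the normalized absolute value. Types IIIa and IVb are quotients of $\chi\rtimes\sigma\St_{\GSp(2)}$ with $\chi,\sigma$ unramified and $\chi\neq1$; for IVb one has $\chi=\nu^2$. By the geometric lemma \cite{BZ} (compare Table A.3 of \cite{RS}), the normalized Jacquet module of this induced representation has the same semisimplification as
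$$
 \big((\chi\times\nu)\otimes\nu^{-1/2}\sigma\big)\oplus\big((\nu\times\chi^{-1})\otimes\nu^{-1/2}\chi\sigma\big).
$$
Each summand has one line of $M(\OF)$-fixed vectors, and $h=\mm(\varpi1_2,\varpi)$ acts on the two lines by scalars with ratio $\chi(\varpi)\neq1$. Hence $T_{1,0}$ has two distinct eigenvalues on $V^{P_1}$, and $T_{0,1}$ preserves its eigenlines.
\end{proof}

\section{The main tower}\label{towersec}
As in \cite{PS}, the values $B(h(l,m))$ are called the \emph{main tower} of $B$. We compute them by counting lattices. For $m\geq0$ let $\OF_m=\OF+\p^m\OF_L$ and $d_m=\diag(\varpi^m,1)\in\GL_2(F)$, so that $h(l,m)=h^{l+m}d_m$ in $G$. By (\ref{standardeq}), the elements $1$ and $\xi+\mathbf b/2$ are a basis of $\OF_L$. Identify $L$ with $F^2$ by sending a matrix to its second column. This basis becomes ${}^t(0,1)$, ${}^t(\mathbf c,0)$, and so $\OF_m=d_m\OF^2$. Every lattice in $L$ has the form $\tau\OF_m$ with $\tau\in L^\times$ and a unique $m\geq0$. Equivalently (\cite{Su}, Lemma 2-4),
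\begin{equation}\label{toriceq}
 \GL_2(F)=\bigsqcup_{m\geq0}T(F)d_m\GL_2(\OF).
\end{equation}
Put $\epsilon=-1,0,1$ according as $L/F$ is an unramified field extension, ramified, or split. Then $\OF_L$ has $1+\epsilon$ ideals of index $q$. If $m_0=0$, let $\Sigma$ be the sum of $\Lambda(\tau)$ over these ideals $\tau\OF_L$.

\begin{proposition}\label{towerprop}
 Let $B\in\mathcal S(\Lambda,\theta,P_1)$ satisfy $T_{1,0}B=\lambda B$ and $T_{0,1}B=\mu B$, and put $b_m=B(h(0,m))$ for $m\geq0$.
 \begin{enumerate}
  \item $B(h(l,m))$ equals $0$ for $l<0$ and $(\lambda q^{-3})^lb_m$ for $l\geq0$.
  \item $b_m=0$ for $m<m_0$, and
   $$
    \mu b_m=\begin{cases}
     q^4b_{m+1}+\lambda^2q^{-3}\Lambda(\varpi)b_{m-1}&\text{if }m\geq\max(m_0,1),\\
     q^3(q-\epsilon)b_1+\lambda\Sigma b_0&\text{if }m=m_0=0.
    \end{cases}
   $$
 \end{enumerate}
 In particular, if $B(h(0,m_0))=0$, then $B$ vanishes on $P$.
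\end{proposition}
\begin{proof}
i) We have $S_{h(l,m)}=\varpi^l[\mathbf a\varpi^{2m},\mathbf b\varpi^m,\mathbf c]$. If $l<0$, the last coefficient is not integral, and (\ref{Speq}) with $n(0,0,z)\in P_1$ gives $B(h(l,m))=0$. If $l\geq0$, all coefficients are integral, and (\ref{T10eq}) gives $\lambda B(h(l,m))=q^3B(h(l+1,m))$.

ii) We may assume $B\neq0$. Then $\Lambda$ is trivial on $\OF^\times$, so it is trivial on $\OF_m^\times$ exactly when $m\geq m_0$. For $\tau\in\OF_m^\times$ we have $\tau d_m\in d_m\GL_2(\OF)$, whence $\Lambda(\tau)b_m=b_m$. Thus $b_m=0$ for $m<m_0$.

Now let $m\geq m_0$. By (\ref{T01eq}) and (\ref{Speq}),
$$
 \mu b_m=q^3\sum_{k\in\GL_2(\OF)/\Gamma^0(\p)}B(h^{m+1}d_mkd_1).
$$
The lattices $d_mkd_1\OF^2$ are the $q+1$ sublattices of index $q$ in $\OF_m$. Write one of them as $\tau\OF_j$. Then $\tau\in\OF_m$ and $v(\det\tau)=m+1-j$, and the corresponding term is $\Lambda(\tau)B(h(m+1-j,j))$. If the sublattice is not an ideal of $\OF_m$, then $j>m$. Hence $j=m+1$ and $\tau\in\OF_m^\times$, and the term is $b_{m+1}$. For $m\geq1$ the ring $\OF_m$ is local, and its only ideal of index $q$ is $\varpi\OF_{m-1}$. For $m=0$ the ideals are those in the definition of $\Sigma$. With i), this gives the recursion.

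If $b_{m_0}=0$, it follows that the main tower is zero. By (\ref{toriceq}), the sets $UT(F)h(l,m)M(\OF)$ with $l\in\Z$ and $m\geq0$ cover $P$, so $B$ vanishes on $P$.
\end{proof}

Summing the recursion gives the generating series in Proposition 6.1 of \cite{PS}.

\section{Bessel functions with vanishing main tower}\label{descentsec}
Define the \emph{height} $\delta:G\to\Z$ by
$$
 \delta(pk)=v(u^{-1}\det A)\qquad\text{for }p\in\mm(A,u)U,\ k\in K.
$$
It satisfies $\delta(pg)=\delta(p)+\delta(g)$ for $p\in P$ and $g\in G$. It is zero on $T(F)U$, and $\delta(h)=1$, $\delta(t)=0$, $\delta(s_0)=-1$. The discriminant of $S_p$ is $(u^{-1}\det A)^2\mathbf d$, which has valuation $2\delta(p)+v(\mathbf d)$.

\begin{lemma}\label{supportlemma}
 Let $B\in\mathcal S(\Lambda,\theta,P_1)$, $p\in P$ and $k\in K$. If $B(pk)\neq0$, then $S_p=[a,b,c]$ with $a,b,c\in\p^{-1}$. Consequently, $\delta$ is bounded below on the support of $B$.
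\end{lemma}
\begin{proof}
For $x,y,z\in\p$ we have $k^{-1}n(x,y,z)k\in P_1$. Apply (\ref{Speq}).
\end{proof}

\begin{lemma}\label{celllemma}
 Let $k\in K$, and let $r$ be the rank modulo $\p$ of its lower right $2\times2$ block. Then
 $$
  kh\in\begin{cases}
   P(\OF)\,h\,P_1&\text{if }r=2,\\
   P(\OF)\,ts_2\,P_1&\text{if }r=1,\\
   P(\OF)\,\varpi h^{-1}J\,P_1&\text{if }r=0.
  \end{cases}
 $$
 In particular, $\delta(kh)=r-1$.
\end{lemma}
\begin{proof}
The group $hP_1h^{-1}$ is the preimage in $K$ of the opposite Siegel parabolic subgroup over $\OF/\p$. By the Bruhat decomposition, $K$ is the union of the double cosets $P(\OF)\,w\,hP_1h^{-1}$ for $w=1,s_2,J$, on which $r=2,1,0$, respectively. Now use $s_2h=ts_2$ and $Jh=\varpi h^{-1}J$.
\end{proof}

\subsection*{The split torus}
We need some notation for the split case. By (\ref{standardeq}), the polynomial $\mathbf cu^2+\mathbf bu+\mathbf a$ then has two roots $r_1,r_2\in\OF$, distinct modulo $\p$. Put
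$$
 g_1=\mm(\mat{1}{1}{r_2}{r_1},1),\qquad g_2=g_1s_1.
$$
Both lie in $M(\OF)$. The vectors ${}^t(1,r_i)$ span the two isotropic lines of $S$, which are also the eigenlines of $\xi$. Hence, for $i=1,2$ and a unit $\beta$,
\begin{equation}\label{spliteq}
 S_{g_ih^j}=[0,\varpi^j\beta,0],\qquad g_i^{-1}T(F)g_i=\{\diag(x,y,y,x):\:x,y\in F^\times\}.
\end{equation}
The two numbers $\Lambda_i=\Lambda(g_itg_i^{-1})$ are $\Lambda(1,\varpi)$ and $\Lambda(\varpi,1)$, in some order.

Let $u_i\in\OF$ be any element congruent to $r_i$ modulo $\p$. The upper left blocks of $g_i$ and $\hat u_is_1$ have congruent second columns, so $g_i\in\hat u_is_1(M\cap I)$. Since $s_2^{-1}(M\cap I)s_2\subset P_1$, every $B\in\mathcal S(\Lambda,\theta,P_1)$ satisfies
\begin{equation}\label{uieq}
 B(g_is_2)=B(\hat u_is_1s_2).
\end{equation}

\subsection*{The descent}
We return to arbitrary $L$. The following proposition is the main step of the proof. It involves neither $T_{0,1}$ nor a representation.

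\begin{proposition}\label{descentprop}
 Let $B\in\mathcal S(\Lambda,\theta,P_1)$ be non-zero, with $T_{1,0}B=\lambda B$ and $\lambda\neq0$. Assume that $B$ vanishes on $P$, and let $l$ be the minimum of $\delta$ on the support of $B$. Then $L$ is split, $m_0=0$, $l\geq0$, and $B(g_ih^ls_2)\neq0$ for some $i\in\{1,2\}$.
\end{proposition}
\begin{proof}
Since $\lambda\neq0$, equation (\ref{T10eq}) shows that
\begin{equation}\label{neighboreq}
 B(g)\neq0\quad\Longrightarrow\quad B(g\,n(x,y,z)h)\neq0\text{ for some }x,y,z\in\OF/\p.
\end{equation}
Take $g=p_0k$ of height $l$ in the support, with $p_0\in P$ and $k\in K$. Choose $x,y,z$ as in (\ref{neighboreq}), and apply Lemma \ref{celllemma} to $k\,n(x,y,z)$. Rank $2$ is impossible because $B$ vanishes on $PP_1$, and rank $0$ is impossible because $l$ is minimal. Hence there is a $p\in P$ with
$$
 B(ps_2)\neq0,\qquad\delta(p)=l.
$$

Now apply (\ref{neighboreq}) to $g=ps_2$. The lower right block of $s_2n(x,y,z)$ is $\mat{-x}{-y}{0}{1}$. It cannot have rank $2$ modulo $\p$, so $x=0$. By (\ref{id1eq}) and (\ref{id2eq}) we have $s_2n(0,y,z)h=\hat y\,n(0,0,z)ts_2$, and by (\ref{Speq}) the factor $n(0,0,z)$ only contributes a value of $\psi$. Thus $B(p\hat y_0ts_2)\neq0$ for some $y_0\in\OF$. Repeating this step, we obtain $y_0,y_1,\ldots\in\OF$ with
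$$
 B(p\,\hat y_0t\,\hat y_1t\cdots\hat y_{j-1}t\,s_2)\neq0\qquad\text{for all }j\geq0.
$$
Let $y=\sum_{j\geq0}y_j\varpi^j$. By (\ref{id1eq}), $\hat yt^js_2=\hat y_0t\cdots\hat y_{j-1}t\,s_2\,n(0,y',0)$ with $y'\in\OF$. Therefore $B(p\hat yt^js_2)\neq0$ for all $j\geq0$. If $S_{p\hat y}=[a,b,c]$, then
$$
 S_{p\hat yt^j}=[\varpi^{-j}a,\,b,\,\varpi^jc].
$$
Lemma \ref{supportlemma} forces $a=0$. So $S$ is isotropic, which means that $L$ is split.

It remains to move the point into standard position. We have $b\neq0$ because $S$ is non-degenerate. Choose $j$ so large that $e=-\varpi^jc/b$ lies in $\p$, and put $p'=p\hat yt^j\,\mm(\mat{1}{e}{}{1},1)$. The last factor is congruent to $1$ modulo $\p$, so $B(p's_2)\neq0$. Moreover, $S_{p'}=[0,b,0]$. The columns of the upper left block of $p'$ are therefore isotropic, so $p'\in Ug_iD$ for some $i$ and some diagonal $D\in G$. Write $D$ as the product of an element of $g_i^{-1}T(F)g_i$ and an element $\diag(\gamma,\gamma,1,1)$. Then $v(\gamma)=\delta(p')=l$, and we get $B(g_ih^ls_2)\neq0$.

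Finally, $n(0,w,0)s_2\in s_2P_1$ for all $w\in\OF$, so (\ref{Speq}) and (\ref{spliteq}) give $l\geq0$. For $\tau\in\OF_L^\times$ we have $\tau g_ih^ls_2\in g_ih^ls_2P_1$ by (\ref{spliteq}). Hence $\Lambda(\tau)=1$, and $m_0=0$.
\end{proof}

If $L$ is a field or $m_0>0$, then Propositions \ref{towerprop} and \ref{descentprop} already show that $B(h(0,m_0))\neq0$ for every non-zero common eigenfunction with $\lambda\neq0$. This applies equally to eigenvectors in spherical representations.

\section{Paramodular vectors and split Bessel models}\label{parasec}
In this section $L$ is split, and $(\pi,V)$ is a representation from Table \ref{dimtable} with $V\subset\mathcal S(\Lambda,\theta)$. Let $E_0$ and $E_2$ be the projectors of $V^I$ onto $V^{P_0}$ and $V^{P_2}$ given by averaging. Explicitly,
$$
 (q+1)E_0=\pi(s_0)+\sum_{z\in\p^{-1}/\OF}\pi(n(0,0,z)),\qquad
 (q+1)E_2=1+\sum_{x\in\OF/\p}\pi(n(x,0,0)s_2).
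$$
The group elements in the first formula act only on the coordinates $2,4$, and those in the second only on the coordinates $1,3$. Hence $E_0$ and $E_2$ commute, and $E_0E_2$ maps $V^I$ into $V^{\para}$.

\begin{lemma}\label{projectorlemma}
 Assume that $B\in V^{P_1}$ satisfies the hypotheses of Proposition \ref{descentprop}, and let $l$ be as defined there. Put $\rho=q/(q+1)$. Then
 \begin{equation}\label{E0E2eq}
  (E_0E_2B)(g_ih^j)=\rho^2B(g_ih^js_2)\qquad\text{for $i=1,2$ and all }j\leq l,
 \end{equation}
 and $\pi$ is of type IIa.
\end{lemma}
\begin{proof}
Let $p=g_ih^j$ with $j\leq l$. By (\ref{Speq}) and (\ref{spliteq}), every $f\in V^I$ satisfies
$$
 (q+1)(E_0f)(p)=f(ps_0)+qf(p),\qquad(q+1)(E_2f)(p)=f(p)+qf(ps_2).
$$
The second formula also holds with $ps_0$ in place of $p$, since $s_0$ commutes with $n(x,0,0)$. Now $B(p)=0$ by hypothesis, and $B(ps_0)=B(ps_0s_2)=0$ because these points have height $j-1<l$. It follows that
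$$
 (E_0B)(p)=0,\qquad(E_2B)(p)=\rho B(ps_2),\qquad(E_0E_2B)(p)=\rho^2B(ps_2).
$$
This proves (\ref{E0E2eq}). It also shows that the values at $p$ of the four vectors
$$
 E_0E_2B,\qquad E_0(1-E_2)B,\qquad(1-E_0)E_2B,\qquad(1-E_0)(1-E_2)B
$$
are $B(ps_2)$ times $\rho^2$, $-\rho^2$, $\rho(1-\rho)$ and $-\rho(1-\rho)$, respectively. By Proposition \ref{descentprop} we can choose $p$ with $B(ps_2)\neq0$, so all four vectors are non-zero. They lie in different joint eigenspaces of $E_0$ and $E_2$, and the first is paramodular. Thus $\dim V^I\geq4$ and $V^{\para}\neq0$. In Table \ref{dimtable} only type IIa has both properties.
\end{proof}

\subsection*{The IIa case}
\begin{lemma}\label{IIalemma}
 Let $\pi$ be of type IIa, let $B$ span $V^{P_1}$, and let $\pi(\eta)B=\omega B$. Then $V^{\para}$ is spanned by a vector $W$ such that, for $i=1,2$,
 \begin{align}
  \label{IIa1eq}B(1)&=W(g_1)+W(g_2)=(1+\omega^{-1}\Lambda_i)W(g_i),\\
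  \label{IIa2eq}B(g_ih^js_2)&=W(g_ih^j)+q\omega^{-1}W(g_ih^{j+1})\qquad\text{for }j\geq0.
 \end{align}
\end{lemma}
\begin{proof}
Let $W$ span $V^{\para}$. Its sum over $P_1/I$ is $W+\sum_{y\in\OF/\p}\pi(\hat ys_1)W$. If this sum were zero, then the line $\C W$ would be stable under the Hecke operator of $Is_1I$. It is stable under the other generators of the Iwahori--Hecke algebra, so this would contradict the simplicity of the four-dimensional module $V^I$. We may therefore scale $W$ so that
\begin{equation}\label{siegeleq}
 B(g)=W(g)+\sum_{y\in\OF/\p}W(g\hat ys_1)\qquad\text{for all }g\in G.
\end{equation}
Since $\eta$ normalizes $I$, $P_1$ and $\para$, it follows that $\pi(\eta)W=\omega W$. By (\ref{id2eq}) we have $s_2s_1\in h\eta^{-1}\para$, and hence $s_1\in t\eta^{-1}\para$. Thus
\begin{equation}\label{ALeq}
 W(gs_2s_1)=\omega^{-1}W(gh),\qquad W(gs_1)=\omega^{-1}W(gt).
\end{equation}

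Take $g=g_i$ in (\ref{siegeleq}). We have $S_{g_i\hat ys_1}=[0,\beta,\beta y]$, and $W$ is right invariant under $n(0,0,z)$ for $z\in\p^{-1}$. By (\ref{Speq}), the terms with $y\neq0$ vanish. So $B(1)=B(g_i)=W(g_i)+W(g_is_1)$, and (\ref{ALeq}) gives (\ref{IIa1eq}).

Take $g=g_ih^js_2$ with $j\geq0$ in (\ref{siegeleq}). As $s_2\hat y=n(0,-y,0)s_2$, each of the $q$ terms of the sum equals $W(g_ih^js_2s_1)$. Now (\ref{ALeq}) gives (\ref{IIa2eq}).
\end{proof}

\section{The main result}\label{mainsec}
The following statement combines Theorems 8.2 and 9.3 of \cite{PS}. We have made explicit the condition $m_0=0$ in the exceptional case; in \cite{PS} it appears in the introduction and in the proof of Theorem 8.2. When $V^{P_1}$ is one-dimensional, every non-zero vector in it is a common eigenvector.

\begin{theorem}\label{maintheorem}
 Let $S$ satisfy (\ref{standardeq}), and let $\Lambda$ be a character of $T(F)$, with $m_0$ as in Sect.\ \ref{basicsec}. Let $(\pi,V)$ be an irreducible, admissible representation of $\GSp_4(F)$ with $V^K=0$ and $V^{P_1}\neq0$, given in a $(\Lambda,\theta)$-Bessel model. Then $V^{P_1}$ has a basis of common eigenvectors of $T_{1,0}$ and $T_{0,1}$. Let $B\in V^{P_1}$ be any non-zero common eigenvector.
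 \begin{enumerate}
  \item Assume that $\pi$ is of type IIa, $L$ is split, $m_0=0$, and $\Lambda(1,\varpi)=\Lambda(\varpi,1)=-\omega$, where $\pi(\eta)B=\omega B$. Then $B(1)=0$, and $B(\hat u_is_1s_2)\neq0$ for $i=1,2$.
  \item In every other case, $B(h(0,m_0))\neq0$.
 \end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{eigenlemma} provides the basis and shows that the $T_{1,0}$-eigenvalue of $B$ is non-zero. Under the hypotheses of i) we have $B(1)=0$ by (\ref{IIa1eq}). So it suffices to assume $B(h(0,m_0))=0$, and to deduce both the hypotheses of i) and the non-vanishing asserted there.

By Proposition \ref{towerprop}, $B$ vanishes on $P$. By Proposition \ref{descentprop}, $L$ is split, $m_0=0$, and $B(g_ih^ls_2)\neq0$ for some $i$, where $l\geq0$ is the minimal height on the support of $B$. By Lemma \ref{projectorlemma}, $\pi$ is of type IIa, and $E_0E_2B$ is a non-zero multiple of the vector $W$ in Lemma \ref{IIalemma}. Since $B(g_ih^{l-1}s_2)=0$ by the minimality of $l$, equation (\ref{E0E2eq}) gives
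$$
 W(g_ih^{l-1})=0,\qquad W(g_ih^l)\neq0.
$$
If $l\geq1$, this contradicts (\ref{IIa2eq}) with $j=l-1$. Hence $l=0$ and $W(g_i)\neq0$.

As $B(1)=0$, equation (\ref{IIa1eq}) now shows that $\Lambda_i=-\omega$ and that $W(g_1)=-W(g_2)\neq0$. From $\eta^2=\varpi$ we get $\Lambda_1\Lambda_2=\Lambda(\varpi)=\omega^2$, so $\Lambda_1=\Lambda_2=-\omega$. Thus the hypotheses of i) hold. Finally, (\ref{E0E2eq}) with $j=0$ shows that $B(g_1s_2)$ and $B(g_2s_2)$ are both non-zero. By (\ref{uieq}), these are the values $B(\hat u_1s_1s_2)$ and $B(\hat u_2s_1s_2)$.
\end{proof}

\end{document}
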